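\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}
\newtheorem{construction}[subsection]{Construction}
\newtheorem{question}[subsection]{Question}

\newcommand{\HH}{{\rm HH}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\Der}{{\rm Der}}
\newcommand{\Sq}{{\rm SqZero}}
\newcommand{\gp}{{\rm gp}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Bphi}{\mathfrak{B}_\varphi}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\title[Extensions and deformations of associative log rings]{Square-zero extensions and deformations\\ of associative log rings}
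\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Van der Horst and Lundemo proved that the second log Hochschild cohomology group of an associative log ring classifies its exact square-zero extensions. We classify all square-zero extensions. They fall into types, and those of a given type form a group which differs from log Hochschild cohomology by the Quillen cohomology of the underlying log crossed module. When the units act freely, this correction is the cohomology of an explicit homotopy $2$-type. We also extend the classification of exact extensions to all degrees and to all orders. For the latter we identify exact nilpotent thickenings with thickenings of a graded algebra, and obtain a dg Lie algebra of log Hochschild cochains that controls exact deformations. For log smooth algebras in characteristic zero it is formal, so that these deformations are classified by formal log Poisson structures.
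\end{abstract}

\maketitle

\section{Introduction}

Hochschild cohomology governs the deformation theory of associative rings: its second group classifies square-zero extensions, its third group receives obstructions, and its cochains form a dg Lie algebra \cite{Ger64}. Logarithmic Hochschild theories have been studied for commutative log rings and for log schemes \cite{Rog09, BLPO23, HHL}. Noncommutative objects for them to classify were supplied recently by van der Horst and Lundemo \cite{vdHL26}.

An associative log ring $X=(A,\varphi\colon M\to G)$ in their sense involves a ring $A$, a monoid $M$, and a group $G$ which acts on both; we recall the details in Section \ref{sec:prelim}. They construct a derived log enveloping algebra $X^e$ and set $\HH^n(X;J):=\Ext^n_{X^e}(A,J)$ for a log bimodule $J$. Their main result \cite[Theorem 1.5]{vdHL26} is a bijection
\begin{equation}\label{eq:source}
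\HH^2(X;J)\;\cong\;\{\text{exact square-zero extensions of $X$ by $J$}\}/\cong.
\end{equation}
Here an extension $Y=(B,\psi\colon N\to H)$ of $X$ is \emph{exact} if $N\cong M\times_GH$. Exactness is automatic when $X$ and $Y$ are both integral \cite[Proposition 5.10]{vdHL26}, but this is a hypothesis on the unknown $Y$. It can fail even when $M=G=A^\times$.

\begin{question}\label{q:main}
What classifies the square-zero extensions that are not exact? Does log Hochschild cohomology govern the exact ones beyond degree two and beyond first order?
\end{question}

We answer both parts, for arbitrary log rings.

\subsection{Removing the exactness hypothesis}
For any square-zero extension $Y\to X$ by $J$, the group $1+J\cong J$ acts transitively on the fibers of $N\to M$ and of $H\to G$. Let $K_m\subset J$ be the stabilizer of a point of $N$ over $m$, and let $K\subset J$ be the stabilizer of a point of $H$. We call $\tau=(K,(K_m)_{m\in M})$ the \emph{type} of $Y$. The families which occur are listed in Definition \ref{def:type}. Each is a coefficient system for the Quillen cohomology $H^*(\varphi;-)$ of the log crossed module $\varphi$, a theory which does not involve the ring $A$.

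A type is \emph{free} if all $K_m$ vanish, that is, if $1+J$ acts freely on $N$. Let $\Bphi$ be the classifying space of the crossed module of groups $M^\gp\to G$. Its $\pi_1$ and $\pi_2$ are the cokernel and the kernel of this map.

\begin{theorem}\label{thm:all}
Let $X$ be a log ring and $J$ a log bimodule. The set of isomorphism classes of all square-zero extensions of $X$ by $J$ is a disjoint union $\Sq(X,J)=\coprod_\tau\Sq_\tau(X,J)$ over all types, and the exact extensions are those of type $0$.
\begin{enumerate}
\item Each $\Sq_\tau(X,J)$ is an abelian group, and there is an exact sequence
\[
H^1(\varphi;\tau)\to\HH^2(X;J)\to\Sq_\tau(X,J)\to H^2(\varphi;\tau)\to\HH^3(X;J),
\]
whose second map takes an exact extension to its quotient by $\tau$.
\item If $\tau$ is free, then $H^n(\varphi;\tau)\cong H^{n+1}(\Bphi;K)$ for all $n\geq1$.
\end{enumerate}
\end{theorem}

The case $\tau=0$ is \eqref{eq:source}. The correction terms are necessary: the map $\HH^2\to\Sq_\tau$ need be neither injective nor surjective, and even the standard log point has a square-zero extension which is not a quotient of an exact one (Examples \ref{ex:gamma} and \ref{ex:point}). For types that are not free we have no closed formula for $H^*(\varphi;\tau)$; these groups are given by a free resolution of $\varphi$. Such types often do not occur:

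\begin{corollary}\label{cor:all}
Suppose that $M^\gp\to G$ is an isomorphism, as it is for classically commutative $X$. Then the extensions on which $1+J$ acts freely are classified by
\[
\HH^2(X;J)\times\{\text{subgroups of }\HH^0(X;J)\}.
\]
If multiplication by each $\alpha(m)$ is injective on the center of $J$, these are all the square-zero extensions.
\end{corollary}

Our proof rests on Beck's description of first cohomology by torsors \cite{Bec67}. For crossed modules of groups, comparisons in the spirit of (2) are due to Paoli \cite{Pao03}.

\subsection{Extensions in higher degrees}
Let $n\geq1$. An \emph{exact extension of $X$ by $J[n]$} is a map $Y\to X$ of animated log rings such that $N\to M\times_GH$ is an equivalence, $\pi_0H\to G$ is surjective, $\pi_0B=A$, and $\pi_iB=0$ for $i\neq0,n$, together with an isomorphism of log bimodules $\pi_nB\cong J$.

\begin{theorem}\label{thm:higher}
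For a log ring $X$ and every $n\geq1$, the group $\HH^{n+2}(X;J)$ classifies the exact extensions of $X$ by $J[n]$ up to equivalence.
\end{theorem}

\subsection{Exact deformations to all orders}
Let $k$ be a commutative ring. A \emph{log $k$-algebra} is a log ring in which $A$ is a $k$-algebra and $G$ acts $k$-linearly. An \emph{exact thickening} of $X$ is an exact map $Y\to X$ of log $k$-algebras for which $H\to G$ is surjective and $B\to A$ is surjective with nilpotent kernel. In Section \ref{sec:graded} we attach to $\varphi$ a monoidal abelian category $\D_\varphi$ of $G$-graded modules, in which the skew group ring $R=A\rtimes G$ is an algebra.

\begin{theorem}\label{thm:graded}
The category of exact thickenings of a log $k$-algebra $X$ is equivalent to the category of surjections $S\to R$ of algebras in $\D_\varphi$ for which the kernel of $S_1\to R_1=A$ is nilpotent.
\end{theorem}

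In the commutative case $\D_\varphi$ consists of the quasi-coherent sheaves on the stack $[{\rm Spec}\,k[M]/{\rm Spec}\,k[M^\gp]]$. The theorem is thus modeled on the descriptions of log structures by Olsson \cite{Ols03} and Borne--Vistoli \cite{BV12}.

Now let $k$ be a field and let $\Lambda$ be an Artin local ring with residue field $k$ and maximal ideal $\mathfrak m$. An \emph{exact deformation} of $X$ over $\Lambda$ is an exact thickening of log $\Lambda$-algebras with $B$ flat over $\Lambda$ and $B/\mathfrak mB=A$. We write ${\rm Def}_X(\Lambda)$ for the set of isomorphism classes, and $\HH^*(X/k)$ for log Hochschild cohomology over $k$ with coefficients in $A$.

\begin{theorem}\label{thm:def}
For every log algebra $X$ over a field $k$ there is a dg Lie algebra $\mathfrak g_X$ with $H^n(\mathfrak g_X)\cong\HH^{n+1}(X/k)$, and the following hold.
\begin{enumerate}
\item Let $\Lambda'\to\Lambda$ be a surjection whose kernel $I$ is killed by the maximal ideal. An exact deformation over $\Lambda$ has an obstruction class in $\HH^3(X/k)\otimes_kI$, which vanishes if and only if it lifts to $\Lambda'$. In that case the isomorphism classes of lifts form a torsor under $\HH^2(X/k)\otimes_kI$.
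\item If ${\rm char}\,k=0$, then for Artin local $k$-algebras $\Lambda$ there is a natural bijection ${\rm Def}_X(\Lambda)\cong{\rm MC}(\mathfrak g_X\otimes\mathfrak m)/\text{gauge}$.
\end{enumerate}
\end{theorem}

No flatness over $k[M]$ is assumed, and the rings in (1) may have mixed characteristic.

\subsection{Quantization of log smooth algebras}
Call a classically commutative log $k$-algebra \emph{log smooth} if it is the logification of a pre-log $k$-algebra $(A,P)$ with $P$ fine whose spectrum is log smooth over $k$. Let $L$ be its module of $k$-linear log derivations with values in $A$.

\begin{theorem}\label{thm:formal}
If ${\rm char}\,k=0$ and $X$ is log smooth, then $\mathfrak g_X$ is quasi-isomorphic as a dg Lie algebra to $(\bigwedge^*_AL)[1]$, with the Schouten bracket and zero differential. Hence
\[
{\rm Def}_X(\Lambda)\cong\{\pi\in\textstyle\bigwedge^2_AL\otimes\mathfrak m\mid[\pi,\pi]=0\}/\exp(L\otimes\mathfrak m).
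\]
In particular, a first-order deformation $\pi\in\bigwedge^2_AL$ extends over $k[\hbar]/\hbar^3$ if and only if $[\pi,\pi]=0$, and it then extends to all orders.
\end{theorem}

The essential input here is Kontsevich's formality theorem \cite{Kon03}, in the version for Lie algebroids due to Calaque and Van den Bergh \cite{CVdB10}. What we add is that it describes the deformations of $X$ as an associative log ring. Log Hochschild--Kostant--Rosenberg theorems, without the Lie structure, were proved in \cite{BLPO23, HHL}.

\subsection{Outline}
Section \ref{sec:prelim} recalls the definitions. Theorems \ref{thm:all} and \ref{thm:higher} are proved in Sections \ref{sec:nonexact} and \ref{sec:higher}, and Theorem \ref{thm:graded} in Section \ref{sec:graded}. In Section \ref{sec:cochains} we compute derived log Hochschild cohomology by a complex of cochains in $\D_\varphi$. This is used in Sections \ref{sec:def} and \ref{sec:formal} to prove Theorems \ref{thm:def} and \ref{thm:formal}.

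\subsection{Conventions}
We always write $X=(A,\varphi\colon M\to G,\alpha)$ and $Y=(B,\psi\colon N\to H,\beta)$. Given $Y\to X$, the letters $n,h$ denote elements over $m,g$ (unless $n$ is a degree), and $N_m$, $H_g$ are the fibers. Isomorphisms of extensions induce the identity on $X$ and on $J$. In Sections \ref{sec:nonexact} and \ref{sec:higher} the base ring is $k=\Z$, as in \cite{vdHL26}.

\section{Log rings and their Quillen cohomology}\label{sec:prelim}
We collect the notions of \cite{vdHL26} that we need, over a commutative ring $k$.

\subsection{Log rings and bimodules}
A \emph{log crossed module} is a map $\varphi\colon M\to G$ from a monoid to a group, with an action of $G$ on $M$, such that
\[
\varphi(g.m)=g\varphi(m)g^{-1},\qquad mm'=(\varphi(m).m')m.
\]
A \emph{pre-log $k$-algebra} has in addition a $k$-algebra $A$ with $G$-action and an equivariant monoid map $\alpha\colon M\to(A,\cdot)$ with $\alpha(m)a=(\varphi(m).a)\alpha(m)$. The last two identities are the \emph{Peiffer identities}. It is \emph{log} if $\alpha^{-1}A^\times\to A^\times$ is bijective, and \emph{logification} is left adjoint to the inclusion of log objects. It is \emph{classically commutative} if $A$ and $M$ are commutative, $G=M^\gp$, and the actions are trivial.

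A map $Y\to X$ of log rings is \emph{strict} if it exhibits $X$ as the logification of $(A,\psi\colon N\to H)$. It is a \emph{square-zero extension} if moreover $B\to A$ is surjective with square-zero kernel. That kernel is then a log bimodule \cite[Lemma 5.8]{vdHL26}. Here a \emph{log bimodule} is a $k$-central $A$-bimodule $J$ with an action of $G$ satisfying
\[
g(aja')=(g.a)(gj)(g.a'),\qquad\alpha(m)j=(\varphi(m)j)\alpha(m).
\]
The split extension $X\ltimes J$ has underlying sets $A\oplus J$, $M\times J$ and $G\times J$. Its structure is given by \cite[Construction 7.9]{vdHL26}:
\begin{equation}\label{eq:split}
\begin{gathered}
(m,j)(m',j')=(mm',j+\varphi(m)j'),\qquad(g,j)(g',j')=(gg',j+gj'),\\
\varphi(m,j)=(\varphi(m),j),\qquad\alpha(m,j)=(\alpha(m),j\alpha(m)),\\
(g,j).(m,j')=(g.m,\;j+gj'-\varphi(g.m)j),\\
(g,j).(a,j')=(g.a,\;gj'+j(g.a)-(g.a)j).
\end{gathered}
\end{equation}

\subsection{Free objects}\label{ss:free}
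For a log crossed module $\varphi$ and a set $\Sigma$, let
\[
F_\varphi(\Sigma)=k\langle G\times\Sigma\rangle\otimes_kk[M],
\]
with the diagonal action of $G$ and the product determined by $\alpha(m)x=(\varphi(m).x)\alpha(m)$. This is the free object on $\Sigma$ among pre-log $k$-algebras with log crossed module $\varphi$. The free log crossed module on monoid generators $T$ and group generators $T'$ has as $G$ the free group on $T\sqcup T'$. Its monoid is generated by symbols $g.t$, subject to the Peiffer identity. The free pre-log $k$-algebra on $(\Sigma,T,T')$ is $F_\varphi(\Sigma)$ for this $\varphi$. All three statements follow from the universal properties.

Log bimodules are the left modules over a ring $X^e_\heartsuit$, compatibly with underlying $k$-modules \cite[Lemma 4.6]{vdHL26}. The derived algebra $X^e$ is the animation of this functor \cite[Definition 8.6]{vdHL26}. Thus it preserves geometric realizations, and it is modeled by $(P_\bullet)^e_\heartsuit$ for a degreewise free simplicial resolution $P_\bullet\to X$.

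\subsection{Quillen cohomology}
A \emph{Beck module} over a pre-log ring $X$ is an abelian group object $W$ in pre-log rings over $X$. Beck modules form an abelian category, with kernels and cokernels computed on the fibers over the elements of $A$, $M$ and $G$. With $P_\bullet$ as above, set
\[
H^n(X;W):=H^n\Hom_{/X}(P_\bullet,W)=\pi_0{\rm Map}_{/X}(X,K(W,n)),
\]
where the mapping space is taken in animated pre-log rings. The same definition applies to log crossed modules. Since each $P_i$ is free, short exact sequences of Beck modules induce long exact sequences.

By Beck's theorem \cite{Bec67}, $H^1(X;W)$ classifies \emph{$W$-torsors}, naturally in $W$. These are surjections $Y\to X$ with an action $W\times_XY\to Y$ that is simply transitive on fibers. Finally,
\begin{equation}\label{eq:AQ}
H^n(X;X\ltimes J)\cong\HH^{n+1}(X;J)\qquad(n\geq1).
\end{equation}
Indeed, \cite[Lemma 8.7]{vdHL26} identifies the left side with $\Ext^n_{X^e}(I_X,J)$, where $I_X$ is the fiber of $X^e\to A$, and $\Ext^n_{X^e}(X^e,J)=0$ for $n\geq1$.

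\section{Square-zero extensions without exactness}\label{sec:nonexact}
We show that every square-zero extension is a torsor under a quotient of $X\ltimes J$, and then compute the cohomology of the kernel for free types.

\subsection{The type of an extension}
Let $Y\to X$ be a map of log rings such that $B\to A$ is surjective with square-zero kernel $J$. Put $e(j):=\beta^{-1}(1+j)$ and $U:=e(J)$. Then $e\colon J\to U$ is an $H$-equivariant isomorphism of groups.

\begin{lemma}\label{lem:strict}
The map $Y\to X$ is strict if and only if it induces bijections $U\backslash N\to M$ and $\psi(U)\backslash H\to G$.
\end{lemma}

\begin{proof}
As $U$ is $H$-stable, $\psi(U)$ is normal, and the Peiffer identity gives $nU=Un$. For $v\in U$ we have $\psi(v).n=vnv^{-1}\in Un$. Also $\psi(v)$ acts on $B$ as conjugation by $\beta(v)$, hence trivially on $A$. So $X'=(A,N/U\to H/\psi(U))$ is a pre-log ring. It is log, because $B^\times$ is the preimage of $A^\times$ and $B^\times/(1+J)=A^\times$. Any map from $(A,N\to H)$ to a log ring kills $U$, since $U$ maps to $1\in A$. Hence $X'$ is the logification.
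\end{proof}

\begin{definition}\label{def:type}
A \emph{type} in a log bimodule $J$ consists of a $G$-stable subgroup $K$ of the center $\{j\mid aj=ja\text{ for all }a\in A\}$ and subgroups $K_m\subset K$, for $m\in M$, such that
\[
gK_m\subset K_{g.m},\quad K_m+\varphi(m)K_{m'}\subset K_{mm'},\quad(1-\varphi(m))K\subset K_m,\quad K_m\alpha(m)=0.
\]
\end{definition}

By \eqref{eq:split}, these conditions say exactly that the subsets $A\oplus0$, $\coprod_mK_m$ and $G\times K$ form a Beck submodule of $X\ltimes J$. We denote it by $\tau$ and put $W_\tau:=(X\ltimes J)/\tau$. The fibers of $W_\tau$ over $a$, $m$ and $g$ are $J$, $J/K_m$ and $J/K$. Note that $K_m=0$ when $\alpha(m)$ is a unit.

\begin{proposition}\label{prop:torsor}
The stabilizers of a square-zero extension form a type, which is zero if and only if the extension is exact. Square-zero extensions of type $\tau$ are equivalent to $W_\tau$-torsors.
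\end{proposition}

\begin{proof}
Let $Y$ be a square-zero extension. Let $j\in J$ act by $b\mapsto b+j$, $n\mapsto e(j)n$ and $h\mapsto\psi(e(j))h$. The Peiffer identities give
\begin{align*}
e(j)n\,e(j')n'&=e(j+\varphi(m)j')\,nn',\\
\beta(e(j)n)&=\beta(n)+j\alpha(m),\\
(\psi(e(j))h).(e(j')n)&=e(j)\,e(gj')\,(h.n)\,e(-j)=e(j+gj'-\varphi(g.m)j)\,(h.n),\\
(\psi(e(j))h).(b+j')&=(1+j)(h.b+gj')(1-j)=h.b+gj'+j(g.a)-(g.a)j,
\end{align*}
where $b$ lies over $a$. The compatibilities with $\psi$ and with the operations of $B$ and $H$ are immediate. Comparing with \eqref{eq:split}, we see that the action is a morphism $(X\ltimes J)\times_XY\to Y$ of pre-log rings.

By Lemma \ref{lem:strict} the action is transitive on fibers. As $J$ is abelian, the stabilizer is constant along each fiber. It is $0$ on $B$, and it is $K=\ker(\psi e)$ on all of $H$. Since the action is a morphism, the stabilizers are closed under all operations. So they form a type $\tau$, and $Y$ is a $W_\tau$-torsor. Exactness means that every map $N_m\to H_{\varphi(m)}$ is bijective, that is, $K_m=K$ for all $m$. As $K_1=0$, this means $\tau=0$.

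Conversely, let $Y$ be a $W_\tau$-torsor. Acting on $0\in B$ identifies $J$ with the kernel of $B\to A$. Because the action is a morphism, this kernel has square zero and carries the given actions of $A$ and $G$. Let $e(j)\in N$ be the translate of $1$ by $j$, so that $\beta(e(j))=1+j$. From $(m,j)=(1,j)(m,0)$ we see that $j$ acts on $N$ as left multiplication by $e(j)$. Likewise it acts on $H$ as left multiplication by $\psi(e(j))$.

If $\alpha(m)$ is a unit, then $\beta$ maps the $J$-torsor $N_m$ to the fiber of $B$ over $\alpha(m)$, equivariantly along the bijection $j\mapsto j\alpha(m)$. It is therefore bijective on these fibers, and as $X$ is log, so is $Y$. By Lemma \ref{lem:strict}, $Y$ is a square-zero extension, and its type is $\tau$. The two constructions are mutually inverse and respect isomorphisms.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}(1)]
By Proposition \ref{prop:torsor}, $\Sq_\tau(X,J)=H^1(X;W_\tau)$. Take the long exact sequence of $0\to\tau\to X\ltimes J\to W_\tau\to0$ and apply \eqref{eq:AQ}. It remains to see that $H^*(X;\tau)=H^*(\varphi;\tau)$. By \ref{ss:free}, the log crossed modules $\varphi_\bullet$ underlying $P_\bullet$ form a free resolution of $\varphi$. The restriction $\Hom_{/X}(P_i,\tau)\to\Hom_{/\varphi}(\varphi_i,\tau)$ is bijective, because each ring generator has exactly one lift to $\tau$.
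\end{proof}

\subsection{Free types}
For any log crossed module, $G$ acts on $M^\gp$ by functoriality. The Peiffer identity passes to $M^\gp$, so $M^\gp\to G$ is a crossed module of groups. We write $\gamma\colon M\to M^\gp$ for the canonical map. The first lemma is an instance of the argument by calculus of fractions of Dwyer and Kan \cite{DK80}.

\begin{lemma}\label{lem:ore}
For every log crossed module, $BM\to BM^\gp$ is a weak equivalence.
\end{lemma}

\begin{proof}
The identity $ab=(\varphi(a).b)a$ gives the left Ore condition. It also gives $ma=a(\varphi(a)^{-1}.m)$, whence $\varphi(a).(ma)=cm$ with $c=\varphi(a).a$. So $ma=m'a$ implies $cm=cm'$. Thus $M$ admits a calculus of left fractions. Every element of $M^\gp$ has the form $\gamma(a)^{-1}\gamma(b)$, and $\gamma(m)=\gamma(m')$ if and only if $cm=cm'$ for some $c$. These facts say that the category with objects $x\in M^\gp$ and arrows $m\colon x\to\gamma(m)x$ is filtered. It is therefore contractible, and Quillen's Theorem A applies.
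\end{proof}

\begin{lemma}\label{lem:freeinj}
For the free log crossed module on $(T,T')$, the map $M^\gp\to G$ is injective, and its cokernel is the free group $F'$ on $T'$.
\end{lemma}

\begin{proof}
The image is the normal closure $G'$ of $T$, and $G=G'\rtimes F'$. The group $G'$ is free on the elements $wtw^{-1}$ with $w\in F'$ and $t\in T$. Define a section $\sigma\colon G'\to M^\gp$ by $wtw^{-1}\mapsto\gamma(w.t)$. For $g=g'w$, the Peiffer identity gives $\gamma(g.t)=\sigma(g')\gamma(w.t)\sigma(g')^{-1}$. So $\sigma$ is surjective, hence inverse to $M^\gp\to G'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}(2)]
A free type is a $G$-stable subgroup $K$ of the center of $J$ on which $\varphi(M)$ acts trivially. It is thus a module over $\pi_1\Bphi$. Let $\varphi_\bullet\colon M_\bullet\to G_\bullet$ be a free resolution of $\varphi$, and put $F_i:={\rm coker}(M_i^\gp\to G_i)$. A map $\varphi_i\to\tau$ over $\varphi$ is a crossed homomorphism $G_i\to K$ that vanishes on the image of $M_i$. So
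\[
H^n(\varphi;\tau)=H^n\Der(F_\bullet,K).
\]
The groups $F_i$ are free by Lemma \ref{lem:freeinj}. Hence the cochains of $BF_i$ are naturally quasi-isomorphic to the two-term complex $K\to\Der(F_i,K)$. Totalizing gives $H^n\Der(F_\bullet,K)\cong H^{n+1}(BF_\bullet;K)$ for $n\geq1$.

It remains to identify $BF_\bullet$. Consider the maps of simplicial crossed modules
\[
(1\to F_\bullet)\longleftarrow(M_\bullet^\gp\to G_\bullet)\longrightarrow(M^\gp\to G).
\]
The left map induces an equivalence of classifying spaces in each degree, by Lemma \ref{lem:freeinj}. By Lemma \ref{lem:ore} we have $BM_\bullet^\gp\simeq BM_\bullet\simeq BM\simeq BM^\gp$. So the right map is a weak equivalence on both groups, and it also induces an equivalence of classifying spaces. Thus $BF_\bullet\simeq\Bphi$, compatibly with the action on $K$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:all}]
The space $\Bphi$ is contractible, so $\Sq_\tau\cong\HH^2$ for every free type. As $\varphi(M)$ generates $G$, the free types are the subgroups of the $G$-invariant center of $J$. That group is $\HH^0(X;J)$ by \cite[Lemma 7.5]{vdHL26}. The last claim follows from $K_m\alpha(m)=0$.
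\end{proof}

\begin{example}\label{ex:gamma}
For a group $\Gamma$, let $X=(\Q,\Q^\times\to\Q^\times\times\Gamma)$ and $J=\Q$, with trivial actions. Then $\Bphi\simeq B\Gamma$. Log bimodules are $\Q[\Gamma]$-modules. The algebra $X^e$ is discrete by Proposition \ref{prop:flat} below, since in its notation $R$ is free over $\Q\otimes O$. So $\HH^*(X;J)=H^*(\Gamma;\Q)$.

For $\Gamma=(\Z/2)^2$ and $K=\Z$ we get $\HH^2=0$, but $\Sq_\tau\cong H^3(\Gamma;\Z)=\Z/2$. For $\Gamma=\Z^2$ and $K=\Q$ we get $\HH^2=\Q$, but $\Sq_\tau=0$: such an extension must have $B=\Q[\epsilon]$, $N=B^\times$ and $H=G$.
\end{example}

\begin{example}\label{ex:point}
Let $X=(\kappa,\kappa^\times\times\mathbb N\to\kappa^\times\times\Z)$ be the standard log point over a field $\kappa$. Let $B=\kappa[\epsilon]$ and $H=\kappa^\times\times\Z$, and consider the quotient
\[
N=B^\times\sqcup B^\times t\sqcup\textstyle\coprod_{r\geq2}\kappa^\times t^r
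\]
of $B^\times\times t^{\mathbb N}$, with $\beta(t)=0$ and the evident $\psi$. Let $H$ act trivially on $B$. On $N$, let $\kappa^\times$ act trivially, and let $1\in\Z$ fix $B^\times$ and send $t$ to $(1+\epsilon)t$. The Peiffer identity holds because the product of two non-units does not see $\epsilon$. By Lemma \ref{lem:strict}, this is a square-zero extension of $X$.

In an exact extension of $X$ the map $\psi$ is injective, which forces $\psi(n).n=n$. This identity passes to quotients, but here $\psi(t).t\neq t$. So our extension has nonzero image in $H^2(\varphi;\tau)$, although $\Bphi$ is contractible.
\end{example}

\section{Exact extensions in higher degrees}\label{sec:higher}
Recall that animated pre-log rings are the product-preserving presheaves of anima on the category ${\rm Poly}$ of finitely generated free pre-log rings. Such an object $Y$ is \emph{log} if $\beta^{-1}B^\times\to B^\times$ is an equivalence \cite[Section 8]{vdHL26}.

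We use the classification of gerbes. Let $W$ be a sheaf of abelian groups in an $\infty$-topos and let $n\geq1$. The $n$-gerbes banded by $W$ correspond to homotopy classes of sections of $K(W,n+1)$, by pulling back the zero section. See \cite{Gir71} for $n=1$ and \cite[Section 7.2.2]{Lur09} for $n\geq2$.

\begin{proof}[Proof of Theorem \ref{thm:higher}]
Let $Y\to X$ be an exact extension by $J[n]$. Since $X$ is log, a component of $N$ lies over $1\in M$ exactly when it lies over $1\in A$. Since $Y$ is log, $N_1$ is then equivalent to the component of $1$ in $B$, which is a $K(J,n)$. Exactness gives $N_m\simeq H_{\varphi(m)}$ for all $m$, and all fibers $H_g$ are translates of $H_1\simeq N_1$. So $\pi_0Y=X$, which makes $\pi_nB$ a log bimodule over $X$, and all fibers of $Y\to X$ are Eilenberg--Mac~Lane spaces in degree $n$ with abelian homotopy group.

These groups form a Beck module $W=\pi_0(Y^{S^n})$. It is exact over $X$ and log, because the maps $N_m\to H_{\varphi(m)}$, and the maps $N_m\to B_{\alpha(m)}$ for $\alpha(m)\in A^\times$, are equivalences. By \cite[Lemma 7.13]{vdHL26}, every exact log Beck module is a split extension, so $W\cong X\ltimes J$.

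Now regard $Y$ as a presheaf on the category ${\rm Poly}_{/X}$. Its value at $P\to X$ is a finite product of fibers, with $n$th homotopy group $\Hom_{/X}(P,W)$. So $Y$ is an $n$-gerbe banded by $W$.

Conversely, any such gerbe is a pullback $X\times_{K(W,n+1)}X$. It therefore preserves products and is an animated pre-log ring. It is log and exact over $X$, since these conditions can be checked on the band $X\ltimes J$. As product-preserving presheaves form a full subcategory of all presheaves, the extensions are classified by $H^{n+1}(X;X\ltimes J)$. This group is $\HH^{n+2}(X;J)$ by \eqref{eq:AQ}.
\end{proof}

\section{Log rings as graded algebras}\label{sec:graded}
We return to an arbitrary commutative base ring $k$. The aim of this section is to replace the triple $(B,N,H)$ by a single algebra.

\subsection{The monoidal category of a log crossed module}
Let $O=k[M^{\rm op}]$, with basis $z_m$ and product $z_{m'}z_m=z_{mm'}$. Give $z_m$ the degree $\varphi(m)^{-1}\in G$, and let $g.z_m=z_{g.m}$. We define $\D=\D_\varphi$ as the category of $G$-graded $O$-bimodules $V$ such that
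\begin{equation}\label{eq:central}
vz=(g.z)v\qquad(v\in V_g,\ z\in O).
\end{equation}
Morphisms preserve degrees. By the Peiffer identity, $O$ itself lies in $\D$, and \eqref{eq:central} turns any graded left $O$-module into an object of $\D$. So $\D$ is equivalent to the abelian category of graded left $O$-modules. It is monoidal under $\otimes:=\otimes_O$.

The free modules $O(g)$ on one generator of degree $g$ are projective generators, and $O(g)\otimes O(g')=O(gg')$. In particular, tensor products of projectives are projective. An algebra in $\D$ is a graded $k$-algebra under $O$ that satisfies \eqref{eq:central}.

\begin{construction}\label{con:R}
For a pre-log $k$-algebra $X$, let $R=R(X)=\bigoplus_gAu_g$ be the skew group ring, in which $u_ga=(g.a)u_g$. Put
\[
z_m:=u_{\varphi(m)}^{-1}\alpha(m)\in R.
\]
The Peiffer identity says that $z_m$ commutes with $A$, and equivariance gives $u_gz_mu_g^{-1}=z_{g.m}$. Moreover
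\[
z_{mm'}=u_{\varphi(m')}^{-1}z_m\alpha(m')=u_{\varphi(m')}^{-1}\alpha(m')z_m=z_{m'}z_m.
\]
So $R$ is an algebra in $\D$.
\end{construction}

\begin{lemma}\label{lem:bimod}
The functor $V\mapsto V_1$ is an equivalence from $R$-bimodules in $\D$ to log bimodules. Consequently $X^e_\heartsuit\cong(R\otimes R)_1$, naturally in $X$.
\end{lemma}

\begin{proof}
A graded $R$-bimodule has the form $V=\bigoplus_gJu_g$. Here $J=V_1$ is an $A$-bimodule with a compatible action $gj=u_gju_g^{-1}$, and any such $J$ occurs. Condition \eqref{eq:central} holds for $V$ if and only if $z_mj=jz_m$ for all $j\in J$. Multiplying by $u_{\varphi(m)}$ on the left turns this into $\alpha(m)j=(\varphi(m)j)\alpha(m)$. For the last claim, the bimodule $R\otimes R$ corepresents $V\mapsto V_1$, and $X^e_\heartsuit$ corepresents the forgetful functor on log bimodules.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:graded}]
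\emph{From log rings to algebras.} Let $Y\to X$ be an exact thickening, let $I=\ker(B\to A)$, and let $U=N_1$. Since $X$ and $Y$ are log, $\beta\colon U\to1+I$ is an isomorphism. By exactness, $\psi$ identifies $U$ with $\ker(H\to G)$, and all fibers $N_m$ and $H_g$ are $U$-torsors.

Grade $B\rtimes H$ by $G$, and put $c_v=u_{\psi(v)}-\beta(v)$ for $v\in U$. We have $c_vb=(\psi(v).b)c_v$ and $u_hc_v=c_{h.v}u_h$. Hence the left $B$-span of the elements $c_vu_h$ is a graded two-sided ideal. Let $S$ be the quotient. Then $S_g=B\otimes_{k[U]}k[H_g]$ is free of rank one over $B$, on any $u_h$ with $h\in H_g$.

The elements $z_v\in R(Y)$ with $v\in U$ become $1$ in $S$. So the image of $z_n$ depends only on $m$, and we call it $z_m$. By Construction \ref{con:R} for $Y$, this makes $S$ an algebra in $\D_\varphi$. The map $S\to R$ is surjective, and in degree $1$ it is $B\to A$.

\emph{From algebras to log rings.} Let $S\to R$ be as in the theorem, and put $B=S_1$ and $I=\ker(B\to A)$. A homogeneous lift $s$ of a homogeneous unit is a unit: if $s'$ is a homogeneous lift of the inverse, then $ss'$ and $s's$ lie in $1+I$. Let $H_g\subset S_g$ be the set of lifts of $u_g$. Then $H=\coprod_gH_g$ is a group extension of $G$ by $1+I$, and it acts on $B$ by conjugation. Define
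\[
N=M\times_GH,\qquad h.(m,s)=(g.m,hsh^{-1}),\qquad\beta(m,s)=sz_m\in B.
\]
The projection $\psi\colon N\to H$ is a log crossed module. Since $z_m$ commutes with $B$, we have
\[
\beta(mm',ss')=s(s'z_{m'})z_m=sz_m\,s'z_{m'},\qquad\beta(m,s)b=(sbs^{-1})\beta(m,s).
\]
Equivariance of $\beta$ follows from $hz_mh^{-1}=z_{g.m}$. So we have a pre-log $k$-algebra $Y$, exact over $X$.

Let $b\in B^\times$. There is a unique $m$ such that $\alpha(m)$ is the image of $b$. Then $z_m$ is a unit of $S$, and $(m,bz_m^{-1})$ is the unique preimage of $b$ under $\beta$. Thus $Y$ is log.

\emph{The constructions are inverse.} Both are functorial. Starting from $Y$, the map $h\mapsto u_h$ is a map of extensions of $G$ by $1+I$, hence an isomorphism. By exactness it induces an isomorphism of monoids, which respects the structure maps because $u_{\psi(n)}z_m=\beta(n)$. Starting from $S$, the map $bu_h\mapsto bh$ is bijective because $S_g=Bh$ is free on $h\in H_g$. It respects products and the elements $z_m$.
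\end{proof}

\section{Log Hochschild cochains}\label{sec:cochains}
The definition of $X^e$ resolves $A$, $M$ and $G$ simultaneously. We show that it suffices to resolve $R$ inside $\D$.

\begin{lemma}\label{lem:Rfree}
If $A=F_\varphi(\Sigma)$, then $R$ is a free $O$-module on homogeneous generators.
\end{lemma}

\begin{proof}
Let $w$ run through the words in $G\times\Sigma$. The elements $w\alpha(m)u_g$ form a $k$-basis of $R$. Since $u_g\alpha(m)=\alpha(g.m)u_g$, so do the elements $wu_g\alpha(m)=wu_{g\varphi(m)}z_m$. Thus the $wu_g$ form a right $O$-basis, and by \eqref{eq:central} a left one.
\end{proof}

\begin{proposition}\label{prop:flat}
If $R(X)$ is flat over $O$, then $X^e\to X^e_\heartsuit$ is an equivalence.
\end{proposition}

\begin{proof}
Let $\mathcal B_\bullet(X)$ be the part of degree $1$ in the bar construction $R\otimes_kO^{\otimes_k\bullet}\otimes_kR$. The degree of the last factor is determined by the others. Hence, naturally in $X$,
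\[
\mathcal B_p(X)\cong A\otimes_kk[G\times M^p]\otimes_kA.
\]
Flatness of $R$ over $O$ implies that $A$ is flat over $k$. With Lemma \ref{lem:bimod}, it also implies that $\mathcal B_\bullet(X)\to X^e_\heartsuit$ is a weak equivalence. By Lemma \ref{lem:Rfree}, the same holds for the terms of a free resolution $P_\bullet\to X$. The K\"unneth theorem shows that $\mathcal B_p(P_\bullet)\to\mathcal B_p(X)$ is a weak equivalence for every $p$. Therefore
\[
X^e=(P_\bullet)^e_\heartsuit\simeq{\rm diag}\,\mathcal B_\bullet(P_\bullet)\simeq\mathcal B_\bullet(X)\simeq X^e_\heartsuit.\qedhere
\]
\end{proof}

\subsection{The cochain complex}
For a dg algebra $Q$ in $\D$ and a dg $Q$-bimodule $V$ in $\D$, let
\[
C(Q,V)=\textstyle\prod_{p\geq0}\Hom_\D(Q^{\otimes p},V)[-p]
\]
be the Hochschild complex. The usual formulas use no symmetry of the tensor product, so they make sense in $\D$. In the same way, substitution of cochains into one another defines the Gerstenhaber bracket, which makes $C(Q,Q)[1]$ a dg Lie algebra.

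Choose a \emph{semi-free resolution} $\varepsilon\colon Q\to R$. This is a surjective quasi-isomorphism of dg algebras in $\D$, where $Q$ is the tensor algebra on a free $O$-module $E$ with $G$-homogeneous generators in homological degrees $\geq0$. It is constructed by adjoining generators degree by degree. By the same induction, maps out of $Q$ lift along surjective quasi-isomorphisms. We set
\[
\mathfrak g_X:=C(Q,Q)[1].
\]

\begin{proposition}\label{prop:cochains}
Let $J$ be a log bimodule and $V$ the corresponding $R$-bimodule. Then $H^*C(Q,V)\cong\Ext^*_{X^e}(A,J)$. Moreover, $C(Q,Q)\to C(Q,R)$ is a surjective quasi-isomorphism.
\end{proposition}

\begin{proof}
Keep $\varphi$ fixed, and take the cotriple resolution $A_\bullet\to A$ by algebras of the form $F_\varphi(\Sigma)$. Put $R_i=A_i\rtimes G$; in this proof the subscript $i$ is a simplicial degree. Animation preserves realizations. So by Lemma \ref{lem:Rfree} and Proposition \ref{prop:flat}, $X^e$ is modeled by the simplicial ring $\mathcal E_\bullet$ with $\mathcal E_i=(R_i\otimes R_i)_1$.

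The bar complex $[p]\mapsto(R_i^{\otimes(p+2)})_1$ resolves the $\mathcal E_i$-module $A_i$. By Lemma \ref{lem:bimod},
\[
\Hom_{\mathcal E_i}\big((R_i^{\otimes(p+2)})_1,J\big)=\Hom_\D(R_i^{\otimes p},V).
\]
This is exact in the coefficients, so the terms of the bar complex are projective. The diagonal of this bisimplicial module is thus a degreewise projective $\mathcal E_\bullet$-module equivalent to $A$. Derived base change along $\mathcal E_\bullet\to X^e_\heartsuit$ can be computed degreewise on such a module. Hence $\Ext^*_{X^e}(A,J)$ is the cohomology of the first-quadrant double complex $\Hom_\D(R_i^{\otimes p},V)$.

The normalized chains $\mathcal NR_\bullet$ form a dg algebra in $\D$. Lift $\varepsilon$ to a map $Q\to\mathcal NR_\bullet$. Together with the shuffle map, it gives maps
\[
Q^{\otimes p}\to(\mathcal NR_\bullet)^{\otimes p}\to\mathcal N(R_\bullet^{\otimes p}).
\]
These are quasi-isomorphisms of nonnegative complexes of projectives, hence homotopy equivalences. They are compatible with the Hochschild differentials, by associativity and naturality of the shuffle map. This proves the first claim.

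Each $\Hom_\D(Q^{\otimes p},Q)\to\Hom_\D(Q^{\otimes p},R)$ is a surjective quasi-isomorphism. The second claim follows by passing to the limit over the truncations $p\leq p_0$.
\end{proof}

Let $\Der(Q,Q)\subset\mathfrak g_X$ be the dg Lie subalgebra of derivations in $\D$. These are $O$-linear and preserve the $G$-degree, and they may be prescribed freely on generators.

\begin{lemma}\label{lem:der}
The inclusion $\Der(Q,Q)\to\mathfrak g_X$ is surjective on $H^0$ and bijective on $H^i$ for $i\geq1$.
\end{lemma}

\begin{proof}
The kernel of $Q\otimes Q\to Q$ is $Q\otimes E\otimes Q$, a semi-free bimodule which corepresents derivations. So $\Der(Q,Q)\to\Der(Q,R)$ is a quasi-isomorphism. By Proposition \ref{prop:cochains}, it suffices to treat $\Der(Q,R)\to C(Q,R)[1]$.

Forgetting the differential of $Q$, the bimodule $Q$ has the projective resolution $Q\otimes E\otimes Q\to Q\otimes Q$. Hence the first-quadrant double complex $C(Q,R)$ is exact in the Hochschild direction for $p\geq2$. It is therefore quasi-isomorphic to its subcomplex $A\oplus\Der(Q,R)[-1]$, where $A$ sits in degree $0$. The claim follows.
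\end{proof}

\section{Exact deformations}\label{sec:def}
Let $k$ be a field. Apply Theorem \ref{thm:graded} with base ring $\Lambda$, and recall from its proof that each $S_g$ is isomorphic to $B$. It follows that exact deformations of $X$ over $\Lambda$ are equivalent to \emph{deformations of $R$}: algebras $S$ in the $\Lambda$-linear version of $\D$ which are flat over $\Lambda$, with an isomorphism $S/\mathfrak mS\cong R$. Base change of exact deformations is defined by base change of $S$. To describe these algebras we adapt the standard method of deforming a resolution; compare Hinich \cite{Hin04}.

\subsection{Models}
Let $Q_\Lambda$ be the tensor algebra over $\Lambda[M^{\rm op}]$ on the generators of $Q$. It is free over $\Lambda$. A \emph{model} over $\Lambda$ is a differential $d_\Lambda$ that makes $Q_\Lambda$ a dg algebra in $\D$ and reduces to the differential $d$ of $Q$. An isomorphism of models is required to reduce to the identity of $Q$.

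\begin{lemma}\label{lem:models}
Let $\Lambda'\to\Lambda$ be a surjection of Artin local rings with residue field $k$.
\begin{enumerate}
\item A model has no higher homology, and its $H_0$ is a deformation of $R$.
\item Let $S'$ be a deformation over $\Lambda'$. A model $d_\Lambda$, with an isomorphism $H_0(d_\Lambda)\cong S'\otimes_{\Lambda'}\Lambda$, lifts to a model $d'$ with an isomorphism $H_0(d')\cong S'$.
\item Let $d'$ and $d''$ be lifts of $d_\Lambda$. An isomorphism $H_0(d')\to H_0(d'')$ that is the identity over $\Lambda$ lifts to an isomorphism of models that is the identity over $\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By induction on length, $Q_\Lambda\otimes_\Lambda V$ has no higher homology for any $\Lambda$-module $V$ of finite length. So $Q_\Lambda$ is a free resolution of $H_0$, and ${\rm Tor}_1^\Lambda(H_0,k)=0$. Hence $H_0$ is free, and its reduction is $R$.

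(2) Lift the images of the generators of homological degree zero to $S'$. Suppose that $d'$ has been defined on the generators of homological degree $\leq i$, giving a complex of free $\Lambda'$-modules
\[
(Q_{\Lambda'})^{(i)}\to\dots\to(Q_{\Lambda'})^{(0)}\to S'\to0,
\]
where superscripts are homological degrees. Its reduction to $k$ is exact away from the left end. By Nakayama's lemma and induction from the right, the complex is split exact there. Hence the kernel of the leftmost map commutes with base change. For each generator $x$ of degree $i+1$, we can therefore lift $d_\Lambda x$ to an element $d'x$ of this kernel with the same $G$-degree. Extend $d'$ as a derivation. Then $d'^2=0$, since $d'^2$ is a derivation that vanishes on generators.

(3) By (1), the map $(Q_{\Lambda'},d'')\to H_0(d'')\times_{H_0(d_\Lambda)}(Q_\Lambda,d_\Lambda)$ is a surjective quasi-isomorphism. The given isomorphism and reduction to $\Lambda$ define a map from the semi-free algebra $(Q_{\Lambda'},d')$ to its target. Any lift of this map is the identity over $\Lambda$, and so is an isomorphism.
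\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:def}]
The cohomology of $\mathfrak g_X$ is given by Proposition \ref{prop:cochains}. By Lemma \ref{lem:models} for the surjection $\Lambda\to k$, the set ${\rm Def}_X(\Lambda)$ is the set of isomorphism classes of models.

(1) Represent the deformation by a model $d_\Lambda$, and lift $d_\Lambda$ to a derivation $d'$ of $Q_{\Lambda'}$. Then $d'^2$ is a cocycle in $\Der^2(Q,Q)\otimes_kI$. Changing $d'$ by $\xi\in\Der^1(Q,Q)\otimes_kI$ changes $d'^2$ by $[d,\xi]$. An isomorphism of models lifts to an algebra automorphism of $Q_{\Lambda'}$, and conjugation by it leaves the cocycle unchanged. So we obtain a well-defined class in $H^2\Der(Q,Q)\otimes_kI$, which vanishes if and only if the model lifts. By Lemma \ref{lem:models}(2), this happens if and only if the deformation lifts.

In that case the lifts of $d_\Lambda$ form a torsor under the cocycles in $\Der^1(Q,Q)\otimes_kI$. The automorphisms of $Q_{\Lambda'}$ that are the identity over $\Lambda$ have the form ${\rm id}+\eta$ with $\eta\in\Der^0(Q,Q)\otimes_kI$. They change $d'$ by $\pm[d,\eta]$. By Lemma \ref{lem:models}(2) and (3), the isomorphism classes of lifts of the deformation form a torsor under $H^1\Der(Q,Q)\otimes_kI$. Now apply Lemma \ref{lem:der}.

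(2) Here $Q_\Lambda=Q\otimes_k\Lambda$. The models are the operators $d+\theta$, where $\theta$ is a Maurer--Cartan element of $\Der(Q,Q)\otimes\mathfrak m$. In characteristic zero, the automorphisms that reduce to the identity form the group $\exp(\Der^0(Q,Q)\otimes\mathfrak m)$, and conjugation is the gauge action. So ${\rm Def}_X$ is the deformation functor of $\Der(Q,Q)$.

A map of dg Lie algebras that is surjective on $H^0$, bijective on $H^1$ and injective on $H^2$ induces an isomorphism of deformation functors \cite[Theorem 3.1]{Man99}. Lemma \ref{lem:der} concludes the proof.
\end{proof}

\section{Formality for log smooth algebras}\label{sec:formal}
Let $k$ be a field of characteristic zero and let $X$ be log smooth, with chart $P$. Now $O=k[M]$ and $R=A[M^\gp]$ are commutative, and $\D$ is the category of graded $O$-modules.

\begin{lemma}\label{lem:smooth}
The map $O\to R$ is smooth. The $A$-module $L$ is finitely generated projective, and $\bigwedge^p_AL\cong\Hom_R(\Omega^p_{R/O},R)_1$.
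\end{lemma}

\begin{proof}
Log smoothness means that ${\rm Spec}\,A$ is smooth over Olsson's stack of log structures, and $[{\rm Spec}\,k[P]/{\rm Spec}\,k[P^\gp]]$ is \'etale over that stack \cite[Theorem 4.6, Corollary 5.25]{Ols03}. So ${\rm Spec}\,A$ is smooth over this quotient. Pulling back to ${\rm Spec}\,k[P]$ shows that $k[P]\to A[P^\gp]$, $z_p\mapsto\alpha(p)u_p^{-1}$, is smooth.

Put $P_0=P\cap\alpha^{-1}A^\times$, meaning the elements of $P$ that map to units, so that $M=P\oplus_{P_0}A^\times$. Then $A[P^\gp]\otimes_{k[P]}k[M]$ is obtained by adjoining multiplicative symbols $z_a$ for $a\in A^\times$, subject to $z_{\alpha(p)}=\alpha(p)u_p^{-1}$ for $p\in P_0$. The substitution $u_a=az_a^{-1}$ identifies this ring with $A[M^\gp]$. So $O\to R$ is smooth by base change.

A derivation of $R$ that preserves degrees is given by a derivation $\partial$ of $A$ and a homomorphism $\delta\colon M^\gp\to A$, with $u_g\mapsto\delta(g)u_g$. It is $O$-linear exactly when $\partial\alpha(m)=\delta(m)\alpha(m)$ for all $m$. Hence $L=\Hom_R(\Omega^1_{R/O},R)_1$. Since $R$ has a unit in every degree, $R\otimes_A-$ is a symmetric monoidal equivalence from $A$-modules to graded $R$-modules. The remaining claims follow.
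\end{proof}

\subsection{Polydifferential operators}
The module $L$ is a Lie algebroid over $A$. Let $UL$ be its enveloping algebra, and let $D^L_{\rm poly}=\bigoplus_{p\geq0}(UL)^{\otimes_Ap}[1-p]$ be the dg Lie algebra of polydifferential operators. Antisymmetrization is a quasi-isomorphism of complexes $(\bigwedge^*_AL)[1]\to D^L_{\rm poly}$.

The theorem of Calaque and Van den Bergh \cite[Theorem 7.4.1]{CVdB10} states that, for a locally free Lie algebroid of constant finite rank over a field of characteristic zero, the sheaves of polyvector fields and of polydifferential operators are quasi-isomorphic as sheaves of dg Lie algebras. Apply it on each connected component of ${\rm Spec}\,A$ and take derived global sections, using the Thom--Sullivan construction. Both complexes are bounded below with quasi-coherent terms. So we obtain a quasi-isomorphism of dg Lie algebras
\begin{equation}\label{eq:cvdb}
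(\textstyle\bigwedge^*_AL)[1]\simeq D^L_{\rm poly}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:formal}]
The action of $L$ on $R$ extends to $UL$, and the coproduct of $UL$ expresses the Leibniz rule. Hence
\[
\rho(D_1\otimes\dots\otimes D_p)(r_1,\dots,r_p)=D_1(r_1)\cdots D_p(r_p)
\]
defines a map $\rho\colon D^L_{\rm poly}\to C(R,R)[1]$. It respects substitutions, and so is a map of dg Lie algebras.

We claim that $\varepsilon^*\rho\colon D^L_{\rm poly}\to C(Q,R)[1]$ is a quasi-isomorphism. The complex $C(Q,R)$ consists of the degree-preserving $R$-linear maps from the Hochschild chain complex $\bigoplus_pR\otimes Q^{\otimes p}[p]$ to $R$. This chain complex is a nonnegative complex of graded projective $R$-modules. As $R$ is flat over $O$, it is quasi-isomorphic to the Hochschild chain complex of $R$ over $O$. By Lemma \ref{lem:smooth} and the Hochschild--Kostant--Rosenberg theorem \cite[Theorem 3.4.4]{Lod98}, its homology consists of the projective modules $\Omega^p_{R/O}$. Therefore
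\[
H^pC(Q,R)\cong\Hom_R(\Omega^p_{R/O},R)_1\cong\textstyle\bigwedge^p_AL.
\]
The antisymmetrization of $l_1\wedge\dots\wedge l_p$ pairs with the class of $dr_1\cdots dr_p$ to give $\det(l_i(r_j))$, up to a nonzero constant depending only on $p$. This proves the claim.

The complex $C(Q,R)[1]$ has no evident bracket, so we use a variant of Keller's device for comparing Hochschild complexes \cite{Kel03}. Let
\[
\mathfrak h=\mathfrak g_X\times_{C(Q,R)[1]}D^L_{\rm poly}.
\]
It consists of the pairs $(f,D)$ with $\varepsilon\circ f=\rho(D)\circ\varepsilon^{\otimes p}$ in each arity $p$. This condition is preserved by substitution. So $\mathfrak h$ is a dg Lie algebra, and both projections are maps of dg Lie algebras. The projection to $D^L_{\rm poly}$ is a quasi-isomorphism, being a base change of the surjective quasi-isomorphism of Proposition \ref{prop:cochains}. By the claim, so is the projection to $\mathfrak g_X$. With \eqref{eq:cvdb}, this proves formality.

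The description of ${\rm Def}_X$ now follows from Theorem \ref{thm:def}(2). Finally, $\hbar\pi+\hbar^2\pi'$ is a Maurer--Cartan element modulo $\hbar^3$ if and only if $[\pi,\pi]=0$. In that case $\hbar\pi$ is a Maurer--Cartan element to every order.
\end{proof}

\end{document}
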